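\documentclass[11pt]{article}
\usepackage[cm]{fullpage}
\usepackage[small]{titlesec}
\usepackage{amsmath}
\usepackage{amsfonts}

\newcommand{\de}{\partial}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\ddbar}{\sqrt{-1}\partial\overline{\partial}}
\newcommand{\tr}[2]{\mathrm{tr}_{#1}{#2}}
\newcommand{\vp}{\varphi}
\newcommand{\xx}{\xi\overline{\xi}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newcounter{remark}[section]
\renewcommand{\theremark}{\thesection.\arabic{remark}}
\newenvironment{proof}[1][Proof]{\begin{trivlist}
\item[\hskip \labelsep {\bfseries #1}]}{\ Q.E.D.\end{trivlist}}
\newenvironment{remark}{\refstepcounter{remark}\begin{trivlist}
\item[\hskip \labelsep {\bfseries Remark \theremark}]}{\end{trivlist}}

\begin{document}

\centerline{\bf \large A short proof of the estimates for the complex Monge-Amp\`ere equation}
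\smallskip
\centerline{\bf \large on Hermitian manifolds}

\bigskip
\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of the $C^\infty$ \emph{a priori} estimates of Cherrier and Tosatti-Weinkove for the complex Monge-Amp\`ere equation on a compact Hermitian manifold. The main point is to run the Aubin-Yau argument on the sum of the background metric and the unknown metric. The torsion is then absorbed by one application of the Cauchy-Schwarz inequality, in arbitrary coordinates and with no condition on the metric. The bound on the potential follows from the mean value inequality.
\end{abstract}

\bigskip

\section{Introduction}

Throughout this paper $M$ is a compact connected complex manifold of dimension $n\ge 2$, and $g$ is a Hermitian metric on $M$ with fundamental form $\omega=\sqrt{-1}\sum_{i,j} g_{i\ov{j}}\,dz^i\wedge d\ov{z^j}$. Given a smooth real function $F$, we study smooth real functions $\vp$ satisfying
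\begin{equation}\label{ma}
(\omega+\ddbar\vp)^n=e^F\omega^n,\qquad \omega+\ddbar\vp>0,\qquad \sup_M\vp=0.
\end{equation}
We denote by $g'$ the metric $g'_{i\ov{j}}=g_{i\ov{j}}+\de_i\de_{\ov{j}}\vp$.

For K\"ahler $\omega$, estimates for all derivatives of $\vp$ are the heart of Yau's solution of the Calabi conjecture \cite{Y}. Cherrier \cite{Ch} obtained them when $n=2$ and when $\omega$ is balanced, meaning that $d(\omega^{n-1})=0$. Guan-Li \cite{GL} treated metrics with $\de\ov{\de}\omega=\de\ov{\de}\omega^2=0$. Tosatti-Weinkove gave a second proof in the two-dimensional and balanced cases \cite{TW1}, and then removed all conditions on $\omega$ \cite{TW2}. Our purpose is to give a simpler proof of their theorem.

\bigskip
\noindent
{\bf Main Theorem} \, \emph{For every integer $k\ge 0$ there is a constant $C_k$, depending only on $k$, $(M,\omega)$ and $F$, such that every smooth solution $\vp$ of (\ref{ma}) satisfies $\|\vp\|_{C^k(M)}\le C_k$.}

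\bigskip

Since $\omega$ is arbitrary, this contains both cases of the Main Theorem of \cite{TW1}.

Let us recall the known proofs. Most of them start by bounding $\vp$. This is done by Moser iteration together with an induction on mixed wedge products in \cite{TW2}, by the Alexandrov-Bakelman-Pucci principle in \cite{Bl1, Sz}, and by pluripotential theory in \cite{DK, GuL}. A separate argument then bounds $g'$. The proof in \cite{TW1} goes in the opposite order, following an idea of Weinkove (see \cite{W}), and we do the same. Its first step is the following estimate, which we prove in Section \ref{sectionso}.

\bigskip
\noindent
{\bf Theorem \ref{tso}} \ \emph{There are constants $C$ and $A$, depending only on $(M,\omega)$ and $F$, such that}
$$g'\le Ce^{A(\vp-\inf_M\vp)}g.$$

The difficulty is the torsion of $g$, which produces third order terms in the computation of Aubin \cite{A} and Yau \cite{Y} for $\log\tr{g}{g'}-A\vp$. In \cite{TW1} these are handled with the special coordinates of \cite{GL}, by one argument for surfaces and another for balanced metrics. The general case of Theorem \ref{tso} was proved in \cite[Section 9]{TW3}, which is the work closest to ours. There a tensor calculation \cite[Proposition 3.1]{TW3} leaves one bad gradient term, and this is controlled by adding $1/(\vp-\inf_M\vp+1)$ to the test function, a device of Phong-Sturm \cite{PS}. For later forms of these computations see \cite{GuL, BLZ}.

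Our proof differs from these in each of its three steps.
\begin{enumerate}
\item[(1)] We apply the maximum principle to the largest eigenvalue of $g+g'$. The summand $g'$ absorbs the third derivatives of $\vp$, as in the K\"ahler case, and the summand $g$ absorbs the torsion (Lemma \ref{key}). No gradient term is left over. We need no connection, no special coordinates and no correction to $-A\vp$.
\item[(2)] Theorem \ref{tso} implies that the Laplacian of $e^{-A(\vp-\inf_M\vp)}$ is bounded below. The Euclidean mean value inequality then bounds $\vp$ (Section \ref{sectionzo}). This replaces the Moser iterations, Green's function and Gauduchon metric of \cite{TW1, TW3}, and none of the other methods for the $C^0$ estimate is needed.
\item[(3)] We prove the H\"older estimate for $g'$ from the inequality (\ref{basic}) already used in step (1), by a shortened form of the argument of Evans \cite{Ev}, Krylov \cite{Kr} and Trudinger \cite{Tr} (Section \ref{sectionproof}). A finite net of directions and the choice of one good point replace the rank one decomposition of $(g'^{i\ov{j}})$ and the two-sided integral estimates.
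\end{enumerate}
To our knowledge the treatment of the torsion in (1) is new, and it is the main simplification. Testing a second derivative in one fixed direction goes back to Pogorelov; for complex equations see, for example, \cite{Bl2, Sz}. Steps (2) and (3) are economies in known schemes.

Apart from the mean value inequality, we quote only two results, both from linear theory: the weak Harnack inequality and the Schauder estimates. They are stated in Section \ref{sectionproof}, the only place where they are used.

\begin{remark}
As in \cite{TW1}, our bound for $\|\vp\|_{C^0}$ involves $\|F\|_{C^2}$. The bounds in \cite{TW2, Bl1, DK} require less of $F$. That refinement plays no role in the Main Theorem, and we do not recover it.
\end{remark}

\section{The second order estimate}\label{sectionso}

A constant is called \emph{uniform} if it depends only on $(M,\omega)$ and $F$. The letter $C$ stands for positive uniform constants, not always the same. Fix finitely many holomorphic charts, each defined near the closed ball of radius $3$ in $\mathbb{C}^n$, whose open unit balls $U_1,\dots,U_L$ cover $M$. All local computations take place in these balls of radius $3$, and repeated indices are summed. In such a chart the equation reads
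\begin{equation}\label{local}
\log\det g'=f,\qquad\textrm{where } f=F+\log\det g.
\end{equation}
Put $\Delta'=g'^{i\ov{j}}\de_i\de_{\ov{j}}$, so that $\Delta'\vp=n-\tr{g'}{g}$. The arithmetic-geometric means inequality gives $\tr{g'}{g}\ge ne^{-F/n}$. Hence any uniformly bounded function, and any expression $g'^{i\ov{j}}a_{i\ov{j}}$ with $a_{i\ov{j}}$ uniformly bounded, is at most $C\,\tr{g'}{g}$ in absolute value.

\begin{theorem}\label{tso}
There are uniform constants $C$ and $A>0$ such that
\begin{equation}\label{so}
g'\le Ce^{A(\vp-\inf_M\vp)}g.
\end{equation}
\end{theorem}

Let $\xi\in\mathbb{C}^n$ be a Euclidean unit vector, viewed as a constant vector field in a chart. Write $\de_\xi=\xi^k\de_k$ and $g_{\xx}=g_{i\ov{j}}\xi^i\ov{\xi^j}$, and similarly for $g'$. Applying $\de_{\ov{\xi}}\de_\xi$ to (\ref{local}) gives
$$g'^{i\ov{j}}\de_\xi\de_{\ov{\xi}}g'_{i\ov{j}}=|\de_\xi g'|^2_{g'}+\de_\xi\de_{\ov{\xi}}f,
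\qquad\textrm{where }\ |\de_\xi g'|^2_{g'}=g'^{i\ov{\ell}}g'^{k\ov{j}}\,\de_\xi g'_{i\ov{j}}\,\ov{\de_\xi g'_{\ell\ov{k}}}.$$
The difference $\de_i\de_{\ov{j}}g'_{\xx}-\de_\xi\de_{\ov{\xi}}g'_{i\ov{j}}$ is uniformly bounded, because the derivatives of $\vp$ cancel. Therefore
\begin{equation}\label{basic}
\Delta' g'_{\xx}\ge|\de_\xi g'|^2_{g'}-C\,\tr{g'}{g}.
\end{equation}
The next lemma is the key to the paper.

\begin{lemma}\label{key}
The function $w=g'_{\xx}+g_{\xx}$ satisfies $\Delta'\log w\ge -C\,\tr{g'}{g}$.
\end{lemma}

\begin{proof}
Since $\de_i\de_k\de_{\ov{j}}\vp$ is symmetric in $i$ and $k$, we have
$$\de_iw=(\de_\xi g'_{i\ov{j}})\ov{\xi^j}+b_i,\qquad\textrm{where } b_i=2\de_ig_{\xx}-(\de_\xi g_{i\ov{j}})\ov{\xi^j}.$$
The $b_i$ are uniformly bounded and $g_{\xx}\ge 1/C$. Taking norms with respect to $g'$,
$$|\de w|_{g'}\le \sqrt{g'_{\xx}}\;|\de_\xi g'|_{g'}+\sqrt{g_{\xx}}\;\sqrt{C\,\tr{g'}{g}}.$$
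By the Cauchy-Schwarz inequality in $\mathbb{R}^2$,
\begin{equation}\label{cs}
|\de w|^2_{g'}\le w\left(|\de_\xi g'|^2_{g'}+C\,\tr{g'}{g}\right).
\end{equation}
On the other hand, (\ref{basic}) gives $\Delta'w\ge|\de_\xi g'|^2_{g'}-C\,\tr{g'}{g}$. As $w\ge 1/C$, we conclude that
$$\Delta'\log w=\frac1w\left(\Delta'w-\frac{|\de w|^2_{g'}}{w}\right)\ge-C\,\tr{g'}{g}.$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{tso}]
For $x\in M$ and nonzero $\xi\in T^{1,0}_xM$, set
$$Q(x,\xi)=\log\left(1+\frac{g'_{\xx}}{g_{\xx}}\right)-A\vp(x).$$
This is unchanged by scaling $\xi$, so it attains a maximum at some $(x_0,\xi)$. Take a chart with $x_0\in U_a$, scale $\xi$ to have Euclidean length one, and extend it as a constant vector field. Then $\log w-\log g_{\xx}-A\vp$ has a local maximum at $x_0$. The second derivatives of $\log g_{\xx}$ are uniformly bounded, so Lemma \ref{key} gives, at $x_0$,
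$$0\ge-C'\,\tr{g'}{g}-A(n-\tr{g'}{g}),$$
with $C'$ uniform and independent of $A$. Choose $A=C'+1$, so that $\tr{g'}{g}\le An$ at $x_0$. The eigenvalues of $g'$ with respect to $g$ at $x_0$ are then at least $1/(An)$. Their product is $e^F$, so they are at most $(An)^{n-1}e^F$. Hence $Q\le C-A\inf_M\vp$ everywhere, which implies (\ref{so}).
\end{proof}

\section{The zeroth order estimate}\label{sectionzo}

We now deduce a bound for $\vp$ from (\ref{so}).

\begin{theorem}\label{tzo}
There is a uniform constant $C$ such that $\inf_M\vp\ge-C$.
\end{theorem}

\begin{proof}
If a smooth function $v$ satisfies $\ddbar v\ge-C\omega$, then in each chart $v$ becomes subharmonic after adding a uniform multiple of $|z-x|^2$. So for $x\in U_a$ and $0<r\le2$,
\begin{equation}\label{mv}
v(x)\le\frac{1}{|B_r|}\int_{B_r(x)}v+Cr^2,
\end{equation}
where balls and integrals are Euclidean. We use (\ref{mv}) twice.

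First we recall the standard proof that $\vp$ is bounded in $L^1$ (compare \cite{Sz}). Take $v=\vp\le0$ and $r=2$. Since $U_a\subset B_2(x)$ for each $x\in U_a$, we get
$$\int_{U_a}|\vp|\le C\Big(1+\inf_{U_a}|\vp|\Big).$$
If $U_b$ meets $U_a$, then clearly $\inf_{U_b}|\vp|\le C\int_{U_a}|\vp|$. Starting from a ball which contains a zero of $\vp$, and using that $M$ is connected, we reach every ball in at most $L$ steps. Thus $\int_M|\vp|\,\omega^n\le C$.

Next let $u=\vp-\inf_M\vp\ge0$ and take $v=e^{-Au}$. By the convexity of the exponential and (\ref{so}),
$$\ddbar v\ge-Ae^{-Au}\ddbar\vp\ge-Ae^{-Au}(\omega+\ddbar\vp)\ge-C\omega.$$
At a minimum point $x$ of $\vp$ we have $v(x)=1$. So by (\ref{mv}) there is a uniform $r>0$ such that the average of $v$ over $B_r(x)$ is at least $1/2$. Now $-\inf_M\vp=u+|\vp|$, and hence
$$(-\inf_M\vp)\,v=ue^{-Au}+|\vp|e^{-Au}\le\frac1A+|\vp|.$$
Averaging over $B_r(x)$ and using the $L^1$ bound, we obtain $-\inf_M\vp\le C$.
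\end{proof}

\section{Proof of the Main Theorem}\label{sectionproof}

Theorems \ref{tso} and \ref{tzo} give $g'\le Cg$, and then the equation gives $g'\ge g/C$. In each chart $\Delta'$ is therefore uniformly elliptic, and (\ref{basic}) implies
\begin{equation}\label{sub}
\Delta'g'_{\xx}\ge-C\qquad\textrm{for every unit vector }\xi\in\mathbb{C}^n.
\end{equation}
We use two textbook facts about a linear operator $P=a^{st}\de_s\de_t$ on a ball in $\mathbb{R}^{2n}$ with $\Lambda^{-1}I\le(a^{st})\le\Lambda I$. The coefficients and all functions below are smooth.
\begin{enumerate}
\item[(H)] \emph{The weak Harnack inequality} \cite[Theorem 9.22]{GT}. There are $p,C>0$, depending only on $n$ and $\Lambda$, such that if $v\ge0$ and $Pv\le K$ on $B_{2r}$ for a constant $K\ge 0$, then
$$\left(\frac{1}{|B_r|}\int_{B_r}v^p\right)^{1/p}\le C\Big(\inf_{B_r}v+Kr^2\Big).$$
\item[(S)] \emph{The interior Schauder estimates} \cite[Chapter 6]{GT}. For $k\ge0$ and $0<\alpha<1$, bounds on $\|v\|_{C^0}$, $\|Pv\|_{C^{k,\alpha}}$ and $\|a^{st}\|_{C^{k,\alpha}}$ on a ball give a bound on $\|v\|_{C^{k+2,\alpha}}$ on any smaller concentric ball.
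\end{enumerate}

Fix a chart, and write $\|\cdot\|$ for the Euclidean operator norm and $t^+=\max(t,0)$. We first show that finitely many one-sided bounds control the variation of $g'$. The first half of the proof is a familiar consequence of ellipticity (compare \cite[Chapter 6]{CC}).

\begin{lemma}\label{net}
There are unit vectors $\xi_1,\dots,\xi_N$, with $N$ uniform, such that the functions $w_\nu=g'_{\xi_\nu\ov{\xi_\nu}}$ satisfy, for all $x,y$ in the ball of radius $3$,
$$\|g'(y)-g'(x)\|\le C\max_\nu\big(w_\nu(y)-w_\nu(x)\big)^++C|x-y|.$$
\end{lemma}

\begin{proof}
Let $E=g'(y)-g'(x)$, with eigenvalues $e_1\ge\dots\ge e_n$. By (\ref{local}) and the concavity of $\log\det$,
$$-C|x-y|\le f(y)-f(x)\le g'^{i\ov{j}}(x)E_{i\ov{j}}=\sum_ia_ie_i.$$
Here the $a_i$ are the diagonal entries of $g'(x)^{-1}$ in a unitary basis diagonalizing $E$, so $1/C\le a_i\le C$. It follows that $-e_n\le C(e_1^++|x-y|)$, and hence
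$$\|E\|\le C'(e_1^++|x-y|)$$
for a uniform $C'$. Choose the $\xi_\nu$ so that each unit vector lies within distance $1/(4C')$ of one of them. Then $e_1^+\le\max_\nu(E_{\xi_\nu\ov{\xi_\nu}})^++\|E\|/(2C')$. Substituting this above and absorbing $\|E\|/2$ proves the lemma.
\end{proof}

\begin{lemma}\label{holder}
There is a uniform $\alpha\in(0,1)$ such that $\|g'\|_{C^\alpha(M)}\le C$.
\end{lemma}

\begin{proof}
Fix $x_0\in U_a$ and write $B_r=B_r(x_0)$. For $0<r\le 2$ define
$$m(r)=\sum_{\nu=1}^N\Big(\sup_{B_r}w_\nu-w_\nu(x_0)\Big).$$
Each summand is nonnegative and nondecreasing in $r$. Let $r\le1$ and put $\delta=m(2r)-m(r)+r$. The functions $v_\nu=\sup_{B_{2r}}w_\nu-w_\nu$ are nonnegative on $B_{2r}$. They satisfy $\inf_{B_r}v_\nu\le\delta$ and, by (\ref{sub}), $\Delta'v_\nu\le C$. Since $r^2\le\delta$, (H) shows that the average of $\sum_\nu v_\nu^p$ over $B_r$ is at most $C\delta^p$. So there is a single point $x\in B_r$ at which $v_\nu(x)\le C\delta$ for every $\nu$. In other words,
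$$w_\nu(y)-w_\nu(x)\le C\delta\qquad\textrm{for all }\nu\textrm{ and all }y\in B_{2r}.$$
By Lemma \ref{net}, $\|g'(y)-g'(x)\|\le C\delta$ for all $y\in B_{2r}$, including $y=x_0$. Thus $m(2r)\le C''\delta$ for a uniform $C''>2$, which is to say
$$m(r)\le\theta\,m(2r)+r,\qquad\textrm{where }\theta=1-1/C''\in(1/2,1).$$
Since $m(2)\le C$, iteration gives $m(2^{-k})\le C\theta^k$. Hence $m(r)\le Cr^\alpha$, where $2^{-\alpha}=\theta$. Applying Lemma \ref{net} once more, we find $\|g'(y)-g'(x_0)\|\le C(m(r)+r)\le Cr^\alpha$ for all $y\in B_r$ and $r\le1$, as required.
\end{proof}

We can now finish. By Lemma \ref{holder}, $\sum_i\de_i\de_{\ov{i}}\vp=\sum_i(g'_{i\ov{i}}-g_{i\ov{i}})$ is bounded in $C^\alpha$ in each chart. So Theorem \ref{tzo} and (S) bound $\vp$ in $C^{2,\alpha}(M)$. Differentiating (\ref{local}) along a real coordinate vector field $D$ gives
$$\Delta'(D\vp)=Df-g'^{i\ov{j}}Dg_{i\ov{j}}.$$
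If $\vp$ is bounded in $C^{k+2,\alpha}(M)$, then the coefficients and the right hand side of this equation are bounded in $C^{k,\alpha}$, and (S) bounds $\vp$ in $C^{k+3,\alpha}(M)$. The Main Theorem follows by induction on $k$. \ Q.E.D.

\end{document}
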